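# Equations over extensions: local indicability and torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko, Mikheenko and Roman'kov proved that solvability of nonsingular systems within a quasivariety is preserved by extensions with torsion-free abelian quotient. We replace "torsion-free abelian" by "locally indicable", and show that torsion cannot be allowed if the quotients satisfy an identity. We also determine exactly which torsion may occur in the factors of a solvable series if nonsingular, $p$-nonsingular or unimodular systems are to be solvable in groups with a series of the same type.

## 0. Introduction

A system of equations $\{w_i=1\}$ over a group $G$, where $w_i\in G*F(X)$, is *solvable in a class* $\mathcal K$ if it has a solution in a group from $\mathcal K$ containing $G$. Systems may be infinite. A system is *nonsingular* if the rows of exponent sums of its unknowns are linearly independent over $\mathbb Q$. For a set of primes $\sigma$, it is *$\sigma$-nonsingular* if these rows are also independent modulo each $p\in\sigma$. When $\sigma$ consists of all primes, the system is *unimodular*.

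We call $\mathcal K$ a *$\sigma$-Howie class* if every $\sigma$-nonsingular system over a group from $\mathcal K$ is solvable in $\mathcal K$. For $\sigma=\varnothing$, these are the *Howie classes* of [KMR24].

Nonsingular systems have solutions over finite groups [GR62] and over locally indicable groups [How81]. The same holds for $\{p\}$-nonsingular systems over locally $p$-indicable groups [Kr85]. Here a group is *locally indicable* (*locally $p$-indicable*) if each nontrivial finitely generated subgroup maps onto $\mathbb Z$ (onto $\mathbb Z/p\mathbb Z$). See [Ro12] for a survey. A proof of Howie's conjecture, that the class of all groups is a Howie class, has been announced in [O26]; we do not use it. Our concern is the structure of the solution group.

Let $\mathcal{KL}$ denote the class of groups having a normal subgroup in $\mathcal K$ with quotient in $\mathcal L$. The main theorem of [KMR24] says that

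> *if $\mathcal K$ is a Howie quasivariety and $\mathcal L$ is the class of torsion-free abelian groups, then $\mathcal{KL}$ is a Howie quasivariety.*

For sets of primes $\pi_1,\dots,\pi_n$, let $\mathcal S(\pi_1,\dots,\pi_n)$ be the quasivariety of groups with a subnormal series
$$G=G_1\trianglerighteq G_2\trianglerighteq\dots\trianglerighteq G_{n+1}=1$$
in which $G_i/G_{i+1}$ is abelian and has no elements of prime order outside $\pi_i$. Taking the smallest possible subgroup at each step, we can make all $G_i$ normal in $G$. The following is known about these classes.

- $\mathcal S(\varnothing,\dots,\varnothing,\pi)$ is a Howie class [KMR24].
- $\mathcal S(\{p\},\dots,\{p\},\pi)$ is a $\{p\}$-Howie class [M24].
- A single unimodular equation can force the derived length to grow. See [KMR24], [M24] and [M26] for length two, and [M25] for every larger length.

**Main theorem.**

1. *Locally indicable groups form a Howie quasivariety. If $\mathcal K$ and $\mathcal L$ are Howie quasivarieties and $\mathcal L$ consists of locally indicable groups, then $\mathcal{KL}$ is a Howie quasivariety. Both assertions also hold with "$\{p\}$-Howie" and "locally $p$-indicable".*

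2. *If a Howie quasivariety $\mathcal L$ satisfies a nontrivial identity and contains a nontrivial finite group, then $\mathcal{KL}$ is not a Howie class for the Howie quasivariety $\mathcal K=\mathcal S(\{2\},\varnothing)$.*

3. *For $n\ge2$ and any set of primes $\sigma$, the class $\mathcal S(\pi_1,\dots,\pi_n)$ is $\sigma$-Howie if and only if*
   - *$\pi_{n-1}$ contains at most one prime, and*
   - *$\pi_1\cup\dots\cup\pi_{n-2}$ is empty or consists of a single prime belonging to $\sigma$.*

Part 1 contains the main theorem of [KMR24]. Parts 1 and 2 together show, for instance, that a Howie quasivariety of nilpotent groups can play the role of $\mathcal L$ in that theorem if and only if its groups are torsion-free.

Part 3 settles the problem for the classes $\mathcal S(\pi_1,\dots,\pi_n)$ completely. Note that the prime in $\pi_{n-1}$ is unrelated to $\sigma$ and to the other primes. For example, the affine group of order 42 belongs to $\mathcal S(\{2\},\{3\},\{7\})$, so

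> *every unimodular system over this group has a solution in a group of derived length at most three.*

This answers Question 1 of [M25]. By [KMR24], "three" cannot be replaced by "two".

Two questions are not settled here. We do not know whether, in part 2, it suffices that $\mathcal L$ contain a group which is not locally indicable. We also do not know whether every unimodular equation over a solvable group has a solution in some solvable group ([M25], Question 2).

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The symbol $\bar\wr$ denotes the Cartesian wreath product. Abelian normal subgroups are often written additively, as right modules. For a finite group $E$, we put $N_E=\sum_{g\in E}g$ and $e_E=N_E/|E|$.

## 1. Obstructions caused by torsion

We use the following standard exact sequence. Let $R$ be the kernel of an epimorphism $G*F(x_1,\dots,x_n)\to A$, let $Q$ be the image of $G$, and let $V=G\cap R$. Then
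$$0\to V^{\rm ab}\otimes_{\mathbb ZQ}\mathbb ZA\to R^{\rm ab}\to(\mathbb ZA)^n\xrightarrow{\ \partial\ }\mathbb Z[Q\backslash A]\to\mathbb Z\to0, \tag{1}$$
where $\partial(\xi)=\sum_j Q(x_j-1)\xi_j$. This is the homology sequence of the cover of $K(G,1)\vee S^1\vee\dots\vee S^1$ corresponding to $R$, relative to the preimage of $K(G,1)$.

The first lemma shows that one equation can force a prescribed element to be fixed by the unknown.

**Lemma 1.** *Let $Q$ be a finite group and $w\in\Phi=Q*\langle x\rangle$. Let $E$ be a finite quotient of $\Phi$ in which $w=1$ and $Q$ embeds. Then there is $\lambda\in\mathbb ZE$ with the following property.*

*Suppose that $\varphi\colon\Phi\to\Gamma$ is a homomorphism, $M$ is an abelian normal subgroup of $\Gamma$, and the map $\Phi\to\Gamma/M$ factors through $E$. If $\varphi(w)=\mu\lambda$ for a $Q$-fixed element $\mu\in M$, then $\mu$ is fixed by $E$ in $M\otimes\mathbb Q$.*

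**Proof.** Put $R=\ker(\Phi\to E)$ and $e=e_Q-e_E$. By (1) and Maschke's theorem,
$$(R^{\rm ab}\otimes\mathbb Q)\oplus e\mathbb QE\cong\mathbb QE.$$
Hence the annihilator of $w\in R^{\rm ab}\otimes\mathbb Q$ is a right ideal with a direct summand isomorphic to $e\mathbb QE$. A homomorphism between right ideals of $\mathbb QE$ is a left multiplication. So there are $\xi,\lambda\in\mathbb QE$ with $w\xi=0$ and $\lambda\xi=e$. Rescaling both, we make $\lambda$ integral.

The map $\varphi$ induces a homomorphism of $\mathbb QE$-modules $R^{\rm ab}\otimes\mathbb Q\to M\otimes\mathbb Q$. Therefore $0=\varphi(w)\xi=\mu e=\mu-\mu e_E$. ∎

Fix a prime $q$ and a group $T$ which is either trivial or of prime order $p\ne q$. Define a ring $\mathcal O$, an integer $m$ and an element $u\in\mathbb ZT$ as follows.

- If $T=1$, put $\mathcal O=\mathbb Z$, $m=1$ and $u=q$.
- If $|T|=p$, put $\mathcal O=\mathbb ZT/(N_T)$, $m=p-1$ and $u=q^m-\frac{q^m-1}{p}N_T$.

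Let $Q=(\mathcal O/q\mathcal O)\rtimes T$, and let $a\in Q$ be the class of $1\in\mathcal O$, an element of order $q$. For $T\ne1$, the next lemma gives a unimodular substitute for the equation $x^q=a$.

**Lemma 2.** *There is a word $w\in\Phi=Q*\langle x\rangle$, with exponent sum $q$ if $T=1$ and $1$ otherwise, having the following properties. Let $N$ be the normal closure of $\{a,x\}$ in $H=\Phi/\langle\!\langle w\rangle\!\rangle$. Then*

- *$H/N'=X\rtimes T$, where $X\cong\mathcal O/q^{m+1}\mathcal O$ is generated as a module by $x$, and $a=q^mx$;*
- *$H/N''$ is finite.*

**Proof.** Let $P$ be the normal closure of $\{a,x\}$ in $\Phi$. Then $\Phi=P\rtimes T$ and $P^{\rm ab}=a\mathcal O\oplus x\mathbb ZT$. Choose $w_0\in P$ representing $xu-a$. It has the required exponent sum.

The quotient of $P^{\rm ab}$ by the submodule generated by $w_0$ is $\mathbb ZT/(u\cdot\operatorname{Ann}a)$. This is $X$. Indeed, for $T\ne1$ we have $\operatorname{Ann}a=(q,N_T)$ and $uN_T=N_T$, and the image of $u$ in $\mathcal O$ is $q^m$. Thus every $w\in w_0P'$ has the first property.

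Put $R=P'\langle\!\langle w_0\rangle\!\rangle$ and $\bar R=R^{\rm ab}\otimes\mathbb Q$. By (1), $\bar R$ embeds in $\mathbb Q[X\rtimes T]$, so all its submodules are cyclic. The idempotent $e_X$ is central. The summand $\bar Re_X\cong P^{\rm ab}\otimes\mathbb Q$ is generated by the projection of $w_0$, since $X$ is finite. The summand $\bar R(1-e_X)$ is spanned by the image of $[R,P]$, so it has a generator $r\in[R,P]$.

For all but finitely many integers $t$, the element $w_0(1-e_X)+tr$ also generates the second summand: this amounts to the nonvanishing of a minor, which is a nonzero polynomial in $t$. For such $t$, the word $w=w_0r^t\in w_0P'$ generates $\bar R$. The finitely generated group $N'=R/\langle\!\langle w\rangle\!\rangle$ then has finite abelianisation. ∎

**Proposition 1.** *Over the group*
$$G=\langle\beta,v_0\mid v_0^\beta=v_0^2\rangle\wr Q$$
*there is a system of two equations in two unknowns with the following properties.*

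- *Its exponent-sum matrix is $\operatorname{diag}(q,q)$ if $T=1$, and the identity matrix otherwise.*
- *For no $j\ge1$ does it have a solution in a group $\Gamma\supseteq G$ with a series of normal subgroups $\Gamma=\Gamma_1\supseteq\dots\supseteq\Gamma_{j+3}=1$ whose factors are abelian and whose first $j-1$ factors have no elements of order $q$.*

**Proof.** *Coefficients.* Regard $\beta$ and $v_0$ as elements of the coordinate $1\in Q$, and put
$$\alpha=[[\beta,a],a]=\beta^{(a-1)^2},\qquad v=[[v_0,\alpha],\alpha],\qquad \nu=\prod_{g\in Q}v^g .$$
For $h\in Q$, conjugation by $\alpha^h$ multiplies $v_0$ by $\chi(h)=2^c$, where $c$ is the coefficient of $h^{-1}$ in $(a-1)^2$. The function $\chi$ takes the value $1/4$ exactly once, and $\chi(1)\ne1$. So $v$ is a nontrivial power of $v_0$, and $\nu$ is a $Q$-fixed element of infinite order. Conjugation by $\alpha^h$ multiplies $v^g$ by $\chi_g(h)=\chi(hg^{-1})$.

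*A finite group.* Take two copies $X$ and $Y$ of $\mathcal O/q^{m+1}\mathcal O$, generated by $x$ and $y$, and put
$$A=(X\oplus Y)/(q^mx-q^my)\mathcal O,\qquad D=A\rtimes T.$$
We embed $Q$ in $D$ by $a=q^mx=q^my$. Let $D_0=\langle Q,x-y\rangle$. Then $D=D_0X=D_0Y$, and $q^m$ annihilates $A\cap D_0$.

Let $\mathcal P$ be the finite set of functions $\theta\colon D\to\mathbb Q^*$ such that, for every $d\in D$, the function $h\mapsto\theta(hd)$ on $Q$ is one of the $\chi_g$. The group $D$ acts on $\mathcal P$ by right translations, and $Q$ acts freely. We claim that

> *every $D$-orbit in $\mathcal P$ contains at least two $D_0$-orbits.*

Otherwise $D=D_0Z$ for some point stabiliser $Z$. This subgroup meets every conjugate of $Q$ trivially, so $Z\subseteq A$ by Sylow's theorem. Then $x=d_0+z$ with $d_0\in A\cap D_0$ and $z\in Z$. This gives $a=q^mz\in Z$, a contradiction.

*A polynomial.* Let $D$ act on $S=\mathbb Q[t_d^{\pm1}:d\in D]$ by $t_d^{\,g}=t_{dg}$. We evaluate elements of $S$ at $\theta\in\mathcal P$ by $t_d\mapsto\theta(d)$.

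Choose one $D_0$-orbit in each $D$-orbit of $\mathcal P$. Let $f$ be the $D_0$-invariant function supported on the chosen orbits and normalised by $\sum_{d\in D}f^d=1$. Interpolation and averaging give a $D_0$-invariant $\eta_0\in S$ that equals $f$ on $\mathcal P$. Let $\eta$ be a nonzero multiple of
$$\eta_0+\frac1{|D|}\Bigl(1-\sum_{d\in D}\eta_0^d\Bigr)$$
with integer coefficients. Then $\eta$ is $D_0$-invariant, and

(a) the conjugates $\eta^d$, $d\in Y$, generate the unit ideal of $S$;

(b) on each $D$-orbit in $\mathcal P$, the polynomial $\eta$ takes both zero and nonzero values.

Property (a) holds because $\sum_{d\in D}\eta^d$ is a nonzero constant and $D=D_0Y$.

*The system.* Take $w$ from Lemma 2, and take $\lambda$ from Lemma 1 for $E=H/N''$. The system is
$$w(x)=\nu\,\eta\,\lambda(x),\qquad w(y)=\nu\,\lambda(y). \tag{2}$$
The right-hand sides are products of conjugates of $\nu^{\pm1}$, taken in any fixed order. Namely, $t_d$ means conjugation by $\alpha^{\tilde d}$, where $\tilde d\in Q*F(x,y)$ is a fixed word representing $d$. The elements of $E$ occurring in $\lambda(x)$ and $\lambda(y)$ are represented by words in $Q*\langle x\rangle$ and $Q*\langle y\rangle$, respectively. The right-hand sides contribute nothing to the exponent sums.

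*There is no solution.* Suppose that (2) has a solution in a group $\Gamma$ as in the statement. Since $a$ has order $q$, it lies in $\Gamma_j$. Hence $\alpha\in\Gamma_{j+1}$, and $v$ lies in the abelian normal subgroup $M=\Gamma_{j+2}$.

Each equation thus defines a homomorphism $H\to\Gamma/M$. The image of $N$ lies in $\Gamma_j/M$, because $N^{\rm ab}$ is a $q$-group. So both homomorphisms factor through $E$. By Lemma 1,

> *in $M\otimes\mathbb Q$, the element $\nu$ is fixed by $\langle Q,y\rangle$, and $\nu\eta$ is fixed by $\langle Q,x\rangle$.*

Here we use the following action. Since $\Gamma_j/\Gamma_{j+1}$ is abelian, the two homomorphisms induce a homomorphism $D\to\Gamma/\Gamma_{j+1}$. Since $\Gamma_{j+1}/M$ is abelian, the $t_d$ act on $M$ as commuting automorphisms, and $\langle Q,x,y\rangle$ permutes them according to the action of $D$. In particular, $\nu\eta$ is $Q$-fixed, as Lemma 1 requires.

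Let $I=\operatorname{Ann}_S\nu$, computed in $M\otimes\mathbb Q$. This is a proper ideal, invariant under $Y\rtimes T$. The ideal $\operatorname{Ann}_S(\nu\eta)$ is $X$-invariant. Since $A$ is abelian, so are the ideals
$$\operatorname{Ann}_S(\nu\eta)^d=\operatorname{Ann}_S(\nu\eta^d),\qquad d\in Y.$$
By (a), their intersection is $I$. Therefore $I$ is $D$-invariant.

The ideal $I$ contains every polynomial in the variables $t_h$, $h\in Q$, that vanishes at all the points $\chi_g$. The $D$-translates of these polynomials generate the ideal of $\mathcal P$, since $\mathcal P$ is the product of the corresponding finite sets over the cosets $Qd$. So $I$ is the ideal of a nonempty $D$-invariant subset $\mathcal P'\subseteq\mathcal P$.

Consequently, $\operatorname{Ann}_S(\nu\eta)$ is the ideal of the set $\{\theta\in\mathcal P':\eta(\theta)\ne0\}$. This set is invariant under $X$ and under $D_0$, hence under $D$. This contradicts (b). ∎

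For part 2 of the main theorem, the finite group $D$ has to be replaced by an infinite one. We use the following lemma, whose proof is the augmenting-path argument familiar from matching theory.

**Lemma 3.** *Let $\Pi=\langle x_1,x_2,x_3\rangle$ satisfy a nontrivial identity, and let $x_1^q=x_2^q=x_3^q=a$ have prime order $q$. Let $\Pi$ act on a compact totally disconnected Hausdorff space. Suppose that $\Theta_0$ is a clopen $a$-invariant subset on which $a$ has no fixed points.*

*Then $\Theta_0=W_1\cup W_2\cup W_3$, where each $W_i$ is clopen, is $a$-invariant, and contains no $\langle x_i\rangle$-orbit.*

**Proof.** Call the $\langle a\rangle$-orbits in $\Theta_0$ *points*, and call the $\langle x_i\rangle$-orbits contained in $\Theta_0$ *$i$-lines*. The union of the $i$-lines is clopen, and $\langle x_i\rangle$ acts freely on it. So we can *select* one point on each $i$-line in such a way that the selected points form a clopen set.

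Let $W_i$ consist of the points that are not selected on an $i$-line. It contains no $\langle x_i\rangle$-orbit. The *degree* of a point is the number of sets $W_i$ containing it. We shall change the selection so that no point has degree zero.

The free product of three groups of order $q$ satisfies no nontrivial identity. Hence some word $x_{i_1}^{k_1}\cdots x_{i_r}^{k_r}$, with $r\ge1$, $0<k_l<q$ and $i_l\ne i_{l+1}$, lies in $\langle a\rangle$.

For a point $\omega_0$ of degree zero, put $\omega_l=\omega_{l-1}x_{i_l}^{k_l}$. If $\omega_{l-1}$ is selected on an $i_l$-line, then $\omega_l$ is an unselected point of that line. If, moreover, $\omega_l$ has degree one, then it is selected on lines of both other types. Since $\omega_r=\omega_0$, there is $s\le r$ such that $\omega_1,\dots,\omega_{s-1}$ have degree one and $\omega_s$ has degree at least two. We call $s$ the *length* of $\omega_0$.

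*Step $s$* is the following operation, performed for all degree-zero points of length $s$ at once: for $l=1,\dots,s$, move the selection on the $l$th line from $\omega_{l-1}$ to $\omega_l$.

No line is used twice in this step. Indeed, a line determines its selected point, and a point of degree one determines the preceding line, so a path can be traced back to its origin. The endpoints $\omega_s$ are distinct, being translates of the origins by the same element. Thus the origins acquire degree one, the interior points keep degree one, and the degree of each endpoint drops by one. No new points of degree zero appear, and the selection remains clopen.

A *round* consists of steps $1,\dots,r$. Let $B$ be the finite set of products of at most $2r$ powers of the $x_i$, and let $\omega$ have degree zero at the start of a round. Either the degree of $\omega$ is raised at the step equal to its length, or an earlier step changes the selection at a point of its path. In both cases, some degree-zero point of $\omega B$ acquires positive degree. So after $|B|$ rounds no point has degree zero. ∎

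**Proposition 2.** *Let a quasivariety $\mathcal L$ satisfy a nontrivial identity and contain the cyclic group of order $q^2$ for a prime $q$. Then, for some $Q\in\mathcal L$, there is a nonsingular system of three equations over $G=D_\infty\,\bar\wr\,Q$ that has no solution in any extension of a metabelian group by a group from $\mathcal L$. Here $D_\infty$ is the infinite dihedral group.*

**Proof.** Let $F$ be a free group of countable rank, and let $R\ne1$ be its subgroup of identities of $\mathcal L$. Then $Q_1=F/R\in\mathcal L$. Choose an epimorphism $\psi\colon R\to\mathbb Z/2\mathbb Z$ and an element $r\in R\setminus\ker\psi$. The Kaloujnine–Krasner embedding [KK51], followed by $\psi$, gives a homomorphism $F\to(\mathbb Z/2\mathbb Z)\,\bar\wr\,Q_1$. The image $\alpha$ of $r$ lies in the base group and has a nontrivial coordinate at $1$.

Put $Q=Q_1\times\langle a\rangle$, where $a$ has order $q$. Embed the wreath product above in $G$, identifying $\mathbb Z/2\mathbb Z$ with the subgroup generated by a reflection and extending functions trivially outside $Q_1$. Let $v_0$ generate the translation subgroup in the coordinate $1$, and put
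$$v=[[v_0,\alpha],\alpha]=v_0^4,\qquad \nu=\prod_{g\in\langle a\rangle}v^g.$$
For $g,h\in\langle a\rangle$, the element $\alpha^h$ inverts $v^g$ if $h=g$, and commutes with it otherwise.

Let $\Pi$ be the largest quotient of $\langle x_1,x_2,x_3,a\mid x_i^q=a,\ a^q=1\rangle$ satisfying the identities of $\mathcal L$. By hypothesis, $a$ has order $q$ in $\Pi$. The ring
$$S=\mathbb Q[t_d:d\in\Pi]/(t_d^2-1)$$
is the ring of locally constant functions on the space $\{\pm1\}^\Pi$, on which $\Pi$ acts by translations. Let $\Theta_0$ consist of the elements of this space that take the value $-1$ exactly once on $\langle a\rangle$.

Take the sets $W_i$ from Lemma 3. Let $\eta_i\in S$ be a nonzero multiple of the indicator $1_{W_i}$ with integer coefficients. Consider the nonsingular system
$$x_i^q=a\cdot(\nu\eta_i),\qquad i=1,2,3,$$
where $t_d$ again means conjugation by $\alpha^{\tilde d}$ for a word $\tilde d$ representing $d$.

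Suppose that it has a solution in $\Gamma\supseteq G$, where $\Gamma/\Gamma_1\in\mathcal L$ and $\Gamma_1$ is metabelian. Being a value of an identity of $\mathcal L$, the element $\alpha$ lies in $\Gamma_1$. Hence $v\in M=\Gamma_1'$, and the solution defines a homomorphism $\Pi\to\Gamma/\Gamma_1$. So $S$ acts on $M\otimes\mathbb Q$ compatibly with $\Pi$, and $\nu=\nu1_{\Theta_0}$.

The element $\mu_i=\nu\eta_i$ is $a$-fixed, so $x_i^{q^2}=q\mu_i$ in $M$. Therefore $x_i$ fixes $\mu_i$ in $M\otimes\mathbb Q$. Since $\mu_i=\mu_i1_{W_i}$, it follows that
$$\mu_i=\mu_i\prod_{g\in\langle x_i\rangle}(1_{W_i})^g=0.$$
The sets $W_i$ cover $\Theta_0$, so $\nu=0$ in $M\otimes\mathbb Q$. This is impossible, because $\nu$ has infinite order. ∎

## 2. New Howie quasivarieties

Let $k$ be $\mathbb Q$ or $\mathbb F_p$, and let $\sigma$ be $\varnothing$ or $\{p\}$, respectively. Call a group *locally $k$-indicable* if each nontrivial finitely generated subgroup has a nonzero homomorphism to the additive group of $k$. These groups form a quasivariety. Its quasi-identities say that every finite coefficient-free system whose exponent-sum matrix is square and invertible over $k$ has only the trivial solution.

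We need a theorem of Howie and Schneebeli ([HS83]; see also [G83]):

> $(*)$ *If $Q$ is locally $k$-indicable, then a homomorphism of free $kQ$-modules is injective whenever it becomes injective after applying the augmentation $kQ\to k$.*

**Proposition 3.** *Locally $k$-indicable groups form a $\sigma$-Howie class.*

The proof is a variant of Howie's tower argument [How81]. For a single equation over a locally indicable group, see [How82].

**Proof.** Let $\{w_i=1\}$ be a $\sigma$-nonsingular system over a locally $k$-indicable group $G$, and put $H=(G*F(X))/\langle\!\langle w_i\rangle\!\rangle$. Let $H_0$ be the union of all finitely generated subgroups $U\le H$ with $\operatorname{Hom}(U,k)=0$. Two such subgroups generate a third, so $H_0$ is a normal subgroup.

The quotient $H/H_0$ is locally $k$-indicable. Indeed, suppose that the images of $u_1,\dots,u_l$ generate a subgroup with no nonzero homomorphisms to $k$. Finitely many relations suffice to ensure this, and their values in $H$ lie in one of the subgroups $U$. Then $\operatorname{Hom}(\langle U,u_1,\dots,u_l\rangle,k)=0$, so all $u_i$ lie in $H_0$.

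It remains to show that an element $c\in G$ whose image lies in one of the subgroups $U$ is trivial. Form a 2-complex $K$ from a presentation complex $K_G$ of $G$ by attaching a loop for each unknown and a disc for each equation. Then $\pi_1K=H$ and $H_2(K,K_G;k)=0$.

Choose a finite generating set of $U$ that includes the image of $c$, and finitely many of its relations that rule out nonzero homomorphisms to $k$. The resulting finite connected 2-complex $Y$ has $H^1(Y;k)=0$. It maps to $K$ so that some loop $\gamma$ goes to a loop in $K_G$ representing $c$. After subdivision and simplicial approximation, we may assume that this map is simplicial.

Consider simplicial factorisations $Y\to L\to K$ in which $Y\to L$ is surjective and
$$H_2(L,L_G;k)=0,$$
where $L_G$ is the preimage of $K_G$. This vanishing condition passes to subcomplexes of 2-complexes, so the image of $Y$ in $K$ is an example. Choose $L$ with the largest number of vertices.

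We claim that $H^1(L;k)=0$. Otherwise $L$ has a connected regular cover $\tilde L$ with group $\mathbb Z$ (if $k=\mathbb Q$) or $\mathbb Z/p\mathbb Z$ (if $k=\mathbb F_p$). By $(*)$, we have $H_2(\tilde L,\tilde L_G;k)=0$. The map from $Y$ lifts to $\tilde L$, and its image gives another factorisation. By maximality, this image projects isomorphically onto $L$. So the cover has a section, which is impossible.

The exact sequence of the pair now gives $H_1(L_G;k)=0$. Since $L_G$ is finite and $G$ is locally $k$-indicable, the fundamental group of each component of $L_G$ has trivial image in $G$. The loop $\gamma$ maps into $L_G$, so $c=1$. ∎

**Proposition 4.** *If $\mathcal K$ and $\mathcal L$ are $\sigma$-Howie quasivarieties and $\mathcal L$ consists of locally $k$-indicable groups, then $\mathcal{KL}$ is $\sigma$-Howie.*

**Proof.** We follow the wreath product argument of [KMR24] and [M24], with $(*)$ in place of their lemmas on abelian group rings.

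Let $B\trianglelefteq G$, with $B\in\mathcal K$ and $G/B\in\mathcal L$. A $\sigma$-nonsingular system $\{w_i=1\}$ over $G$ induces a system over $G/B$, which has a solution $(\bar x)$ in some $Q\in\mathcal L$. By [KK51], $G$ embeds in $B\,\bar\wr\,Q$ compatibly with the map $G\to Q$.

Substitute $x=f_x\bar x$, where the $f_x$ are unknown elements of the base group. Each $w_i$ becomes a product of constants from the base group and conjugates $(f_x^g)^{\pm1}$ with $g\in Q$. Taking coordinates, we obtain a system $\{w_{i,h}=1\}$ over $B$, indexed by $i$ and $h\in Q$, in the unknowns $f_x(h)$.

Since $f^g(h)=f(hg^{-1})$, the exponent-sum rows of the new system define a homomorphism of free left $kQ$-modules. Its augmentation is given by the original exponent-sum rows. By $(*)$, the new system is $\sigma$-nonsingular, so it has a solution in some $\tilde B\in\mathcal K$. The original system then has a solution in $\tilde B\,\bar\wr\,Q\in\mathcal{KL}$. ∎

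In the next proposition, the system is not assumed to be nonsingular modulo $p$.

**Proposition 5.** *For every prime $p$ and every set of primes $\pi$, the class $\mathcal S(\{p\},\pi)$ is a Howie class.*

**Proof.** By Proposition 2 of [KMR24], the members of a quasivariety over which all finite nonsingular systems are solvable in that quasivariety form a quasivariety themselves, and infinite nonsingular systems over them are solvable in it too. So we may assume that $G$ is finitely generated and the system is finite. Setting superfluous unknowns equal to $1$, we obtain $n$ equations $w_i=1$ in $n$ unknowns with exponent-sum determinant $d\ne0$.

Let $V\trianglelefteq G$ satisfy $V\in\mathcal S(\pi)$ and $Q=G/V\in\mathcal S(\{p\})$. Let $A$ be the quotient of the abelian group $(Q\times\mathbb Z^n)/\langle w_1,\dots,w_n\rangle$ by its elements of finite order prime to $p$. Then $Q$ embeds in $A$, the group $E=A/Q$ is finite, and $d/|E|$ is an integer prime to $p$. The torsion subgroups $Q_0\le A_0$ of $Q$ and $A$ are finite $p$-groups.

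Let $R$ be the kernel of $G*F(x_1,\dots,x_n)\to A$. We shall prove that $V$, and hence $G$, embeds in
$$\Gamma=(G*F(x_1,\dots,x_n))/R'\langle\!\langle w_1,\dots,w_n\rangle\!\rangle.$$
This suffices. The image of $R$ in $\Gamma$ is abelian, and factoring out its primary components for the primes outside $\pi$ gives the required solution group.

Suppose that $v\in V$ is trivial in $\Gamma$. In terms of (1), this means that $v\otimes1=\sum w_i\xi_i$ for some $\xi\in(\mathbb ZA)^n$. Hence $J\xi=0$, where the columns of $J$ are the images of the $w_i$ in $(\mathbb ZA)^n$.

Let $\operatorname{pr}\colon\mathbb ZA\to\mathbb ZQ$ delete all terms outside $Q$, and consider the ideals
$$\mathfrak b=\{b\in\mathbb ZA_0:\xi b=0\},\qquad \mathfrak c=\operatorname{pr}(\mathfrak b)\subseteq\mathbb ZQ_0.$$
For $b\in\mathfrak b$ we have $v\otimes b=0$, so $v\mathfrak c=0$. It remains to show that $\mathfrak c=\mathbb ZQ_0$.

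*The ideal $\mathfrak c$ contains an element invertible modulo $p$.* We begin with the computation used in the classical proof of the principal ideal theorem. Put $\Delta=\det J$, so that $\xi\Delta=0$. Over $\mathbb ZE$ we have $(x_1-1,\dots,x_n-1)J=0$. Multiplying by the adjugate matrix, we see that the image of $\Delta$ in $\mathbb ZE$ is annihilated by every $x_j-1$. It is therefore a multiple of $N_E$, namely $\pm(d/|E|)N_E$.

So the sum of the coefficients of $\Delta$ over $Q$ is prime to $p$. The same is then true for some coset $Q_0g$ with $g\in Q$. Let $b$ be the part of $\Delta g^{-1}$ supported on $A_0$.

Write $A=A_0\times\mathbb Z^r$. Then $\mathbb QA$ is a product of Laurent polynomial rings over fields, and $b$ is the constant term of $\Delta g^{-1}$. In each factor, either $\xi$ or $\Delta$ vanishes, so $\xi b=0$. Thus $\delta=\operatorname{pr}(b)$ lies in $\mathfrak c$ and has augmentation prime to $p$. Since $\mathbb F_pQ_0$ is local, $\delta$ is invertible modulo $p$. In particular, $\delta$ is not a zero divisor in $\mathbb ZQ_0$.

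*No maximal ideal contains $\mathfrak c$.* Suppose that $\mathfrak m\supseteq\mathfrak c$ is a maximal ideal of $\mathbb ZQ_0$. Then $p\notin\mathfrak m$, and we invert $p$ in all the rings and ideals involved. The idempotents of $\mathbb QA_0$ have $p$-power denominators, so $\mathfrak b$ is now generated by an idempotent $e$.

The coordinates of $e$ with respect to a transversal of $Q_0$ in $A_0$ have the form $\operatorname{pr}(eh^{-1})$, so they lie in $\mathfrak m$. Hence $\mathfrak b=e\mathfrak b\subseteq\mathfrak m\mathfrak b$. By Nakayama's lemma, some $z\in1+\mathfrak m$ annihilates $\mathfrak b$. Then $z\delta=\operatorname{pr}(zb)=0$, so $z=0$, a contradiction. ∎

## 3. Proof of the main theorem

A product of quasivarieties is a quasivariety (see [KMR24], Section 2), so part 1 follows from Propositions 3 and 4.

In part 2, the class $\mathcal K=\mathcal S(\{2\},\varnothing)$ is Howie by Proposition 5. The class $\mathcal L$ contains a group $\langle a\rangle$ of prime order $q$. Solving $x^q=a$ shows that it also contains the cyclic group of order $q^2$. The group $G$ of Proposition 2 lies in $\mathcal{KL}$, and the system constructed there is not solvable in $\mathcal{KL}$.

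We turn to part 3. Suppose first that both conditions hold. Each abelian class $\mathcal S(\pi)$ is Howie: adjoin a solution in the variety of abelian groups and factor out the unwanted primary components. The class $\mathcal S(\pi_{n-1},\pi_n)$ is Howie by Proposition 4 or Proposition 5.

We add the remaining factors one at a time using Proposition 4. If $\pi_1\cup\dots\cup\pi_{n-2}$ is empty, we take $k=\mathbb Q$ and obtain a Howie class. If this union is $\{p\}\subseteq\sigma$, the factors are locally $p$-indicable, and $k=\mathbb F_p$ gives a $\{p\}$-Howie class. In both cases the class is $\sigma$-Howie.

Conversely, suppose that $\mathcal S(\pi_1,\dots,\pi_n)$ is $\sigma$-Howie. We first observe that

> *$\mathcal S(\pi_1,\dots,\pi_l)$ is $\sigma$-Howie for every $l\le n$.*

It is enough to consider $l=n-1$. View a $\sigma$-nonsingular system over $Q\in\mathcal S(\pi_1,\dots,\pi_{n-1})$ as a system over $\mathbb Z\wr Q$, and solve it in some $\Gamma\in\mathcal S(\pi_1,\dots,\pi_n)$. Let $\Gamma_n$ be the $n$th term of the normal series of $\Gamma$. If $g\in Q\cap\Gamma_n$, then $[[z,g],g]=1$ for every $z$ in the base group. Hence $(g-1)^2=0$ in $\mathbb ZQ$, which forces $g=1$. So $Q$ embeds in $\Gamma/\Gamma_n$, as required.

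Next,

> *each of the sets $\pi_1,\dots,\pi_{n-1}$ contains at most one prime.*

By the first observation, it is enough to consider $\pi_{n-1}$. Suppose that it contains distinct primes $p$ and $q$. We use the two-prime equation of [M24] and [M26]. Let $G_0=\langle z\rangle\wr(\langle a\rangle\times\langle b\rangle)$, where $z$, $a$ and $b$ have orders $\infty$, $p$ and $q$. Choose integers $s,t$ with $sp+tq=1$, and consider the unimodular equation
$$x^{\,sN_{\langle a\rangle}+tN_{\langle b\rangle}}=[z,a].$$

Put $G_{l+1}=G_l\,\bar\wr\,\mathbb Z$. A coordinate copy of $G_l$ lies in $G_{l+1}'$, since each of its elements is the commutator of a step function with the shift (compare [NN59]). Thus the group $G=G_{n-2}$ belongs to $\mathcal S(\pi_1,\dots,\pi_n)$, and $G_0\subseteq G^{(n-2)}$.

Suppose that the equation has a solution in a group $\Gamma\supseteq G$ of derived length at most $n$. Reading the equation modulo $\Gamma',\Gamma'',\dots$ in turn, we find that $x$ lies in the abelian subgroup $\Gamma^{(n-1)}$. Applying $(a-1)(b-1)$ to both sides gives $z^{(a-1)^2(b-1)}=1$, which is false in $G_0$.

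Finally, suppose that the second condition of part 3 fails. Then one of two cases occurs.

- Some prime $q\notin\sigma$ first appears in $\pi_j$, where $j\le n-2$. In this case take $T=1$.
- Distinct primes $p$ and $q$ first appear in $\pi_i$ and $\pi_j$, where $i<j\le n-2$. In this case take $T$ of order $p$.

In either case, the group $G$ of Proposition 1 belongs to $\mathcal S(\pi_1,\dots,\pi_{j+2})$, and system (2) is $\sigma$-nonsingular. By Proposition 1, this system is not solvable in $\mathcal S(\pi_1,\dots,\pi_{j+2})$. This contradicts the first observation and completes the proof. ∎
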